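\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sse}{\subseteq}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SC}{\mathit{sc}}
\newcommand{\tc}{\mathit{tc}}
\newcommand{\fc}{\mathit{fc}}
\newcommand{\pc}{\mathit{pc}}
\newcommand{\lf}{\mathit{lf}}
\newcommand{\slf}{\mathit{slf}}
\newcommand{\tlf}{\mathit{tlf}}
\newcommand{\Ib}{\overline{I}}

\title{A short computation of cohomology\\ with causally restricted supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Khavkine expresses the spacelike compact, timelike compact
and on-shell de~Rham cohomologies of a globally hyperbolic spacetime
through its ordinary and compactly supported cohomologies. We obtain all
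parts of this theorem from one elementary lemma on the kernel of a
surjective null-homotopic map. The only analytic input is the unique
solvability of the wave equation with past or future compact supports.
The proof uses no exact sequences, no induction and no finiteness
assumption, and it gives the isomorphisms by explicit formulas. It
applies without change to the Calabi complex.
\end{abstract}

\section{Introduction}\label{sec:intro}
The degeneracies of the symplectic and Poisson structures of a linear
gauge theory on a curved spacetime are governed by cohomology groups
whose cochains have supports adapted to the causal
structure~\cite{sdh,kh-peierls,benini}. For Maxwell theory the underlying
complex is the de~Rham complex, and for linearized gravity on a constant
curvature background it is the Calabi complex. One needs these groups
both \emph{off-shell} and \emph{on-shell}, the latter meaning that the
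cochains are required to solve a wave equation.

Khavkine~\cite[Thms.2, 3]{kh} computed all of them. His proof starts from
the two four-term exact sequences of the causal Green function. It cuts
them into four short exact sequences, splits the four resulting long
exact sequences, and extracts the off-shell groups by an induction on the
degree. There are two other approaches to the off-shell groups.
Benini~\cite{benini} treats the de~Rham complex on $\R\times\Sigma$ by
constructing one homotopy operator for spacelike compact supports and
another for timelike compact supports. Benini, Musante and
Schenkel~\cite[Thm.3.14]{bms} prove the spacelike compact isomorphism for
general Green hyperbolic complexes by means of homotopy colimits, and
they give a simpler version when the complex carries an operator like the
co-differential~\cite[Sec.4]{bms}.

We show that a single computation suffices for all these groups. If a map
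of the form $f=\d k+k\d$ is surjective, then the cohomology of $\ker f$
can be read off from $u\mapsto(u,ku)$. Three choices of $f$ then give the
vanishing theorem, the off-shell groups and the on-shell groups, in that
order. Spacelike and timelike compact supports are handled together.

Section~\ref{sec:prelim} states the two standard facts that we quote and
proves the lemma. Section~\ref{sec:comp} proves the main theorem, and then
derives explicit formulas and the duality pairings.
Section~\ref{sec:calabi} covers the Calabi complex and
Section~\ref{sec:notes} covers generalized causal structures.
Section~\ref{sec:discuss} compares the argument with the original one.

The results are known, and our contribution is the proof. Several of its
ingredients also have precedents. The idea of exploiting
$\square=\d\delta+\delta\d$, and with it the argument for
Theorem~\ref{thm:pf}, is Khavkine's. Lemma~\ref{lem:ker} is an explicit
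form of a standard fact of homological algebra. Our proof of it adapts an
argument of Cappell, DeTurck, Gluck and Miller~\cite[Lem.3]{cdgm}, who
used $u\mapsto\delta u$ and the Hodge decomposition to compute the
cohomology of harmonic forms on a compact Riemannian manifold with
boundary. The off-shell isomorphism that comes out of the lemma is the
retarded-minus-advanced map of~\cite{bms}. Splitting a field with a
cutoff in time is a standard device~\cite{bgp,baer,bms}.

\section{Preliminaries}\label{sec:prelim}
Throughout, $(M,g)$ is an oriented, time-oriented, globally hyperbolic
Lorentzian manifold of dimension $n\ge2$. We write $(\Omega,\d)$ for its
de~Rham complex, which is zero in degrees $p<0$ and $p>n$. The
co-differential is $\delta=(-1)^p{*}^{-1}\d{*}$ on $p$-forms, and the wave
operator is $\square=\d\delta+\delta\d$. It is \emph{normally hyperbolic},
that is, of second order with principal symbol given up to sign by the
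metric.

Let $J^\pm$ denote the causal future and past. A closed set $S\sse M$ is
\begin{itemize}
\item \emph{retarded} ($+$), \emph{advanced} ($-$) or \emph{spacelike
compact} ($\SC$) if, for some compact $K$, it lies in $J^+(K)$, $J^-(K)$
or $J^+(K)\cup J^-(K)$, respectively;
\item \emph{past compact} ($\pc$) or \emph{future compact} ($\fc$) if, for
all compact $K$, its intersection with $J^-(K)$ or $J^+(K)$, respectively,
is compact;
\item \emph{timelike compact} ($\tc$) if it is past compact and future
compact.
\end{itemize}
For each such label $X$, and for $X=c$ (compact), the forms with supports
of type $X$ make up a subcomplex $\Omega_X$, which is stable under
$\delta$. Its cohomology is $H^p_X(M)$. The on-shell groups
$H^p_\square(M)$ and $H^p_{\square,\SC}(M)$ are the cohomologies of the
kernel of $\square$ in $\Omega$ and in $\Omega_{\SC}$.

We quote one geometric and one analytic fact.
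\begin{itemize}
\item[(G)] For compact $K$ and $K'$, the sets $J^\pm(K)$ are closed and
$J^+(K)\cap J^-(K')$ is compact. There is a smooth function
$t\colon M\to\R$ for which each set $\{t\ge s\}$ is past compact and each
set $\{t\le s\}$ is future compact. Any surjective Cauchy temporal
function will do~\cite{bs}, \cite[Sec.1]{baer}.
\item[(A)] Let $P$ be a normally hyperbolic operator on a vector bundle
over $M$, and let $a$ be a smooth section with past compact support. Then
$Pu=a$ has exactly one smooth solution with past compact support, and
$\supp u\sse J^+(\supp a)$. The same holds with past and future
exchanged~\cite[Cor.3.4.3]{bgp}, \cite[Thm.3.8]{baer}.
\end{itemize}
Fix a smooth function $\chi$ that vanishes on $\{t\le-1\}$ and equals $1$
on $\{t\ge1\}$. Then $\supp\chi$ is past compact and $\supp(1-\chi)$ is
future compact.

From now on, $V,V_+,V_-,V_0$ stand for either row of the table
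\begin{equation}\label{eq:table}
\begin{array}{cccc}
V & V_+ & V_- & V_0\\ \hline
\Omega_{\SC} & \Omega_+ & \Omega_- & \Omega_c\\
\Omega & \Omega_{\pc} & \Omega_{\fc} & \Omega_{\tc}
\end{array}
\end{equation}

\begin{lem}\label{lem:supp}
(a) We have $V_+\cap V_-=V_0$ and $V_++V_-=V$. More precisely,
$\chi V\sse V_+$ and $(1-\chi)V\sse V_-$.
(b) The operator $\square$ is bijective on $V_+$ and on $V_-$.
\end{lem}
\begin{proof}
For the second row, (a) holds by the definitions and (b) is (A).

For the first row, $V_+\cap V_-=V_0$ by (G). If
$\supp u\sse J^+(K)\cup J^-(K)$, then $\supp\chi u\sse J^+(K')$, where
$K'=K\cup(J^-(K)\cap\supp\chi)$ is compact. Part~(b) follows from (A),
since retarded sets are past compact and $J^+(J^+(K))=J^+(K)$. The
remaining claims follow by reversing time.
\end{proof}

All the algebra that we need is in the next lemma.

\begin{lem}\label{lem:ker}
Let $U$ and $W$ be cochain complexes and let $k\colon U\to W$ be a linear
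map of degree $-1$. If $f=\d k+k\d$ is surjective, then
\[
	H^p(\ker f)\longrightarrow H^p(U)\oplus H^{p-1}(W),\qquad
	[u]\longmapsto([u],[ku]),
\]
is an isomorphism for every $p$.
\end{lem}
\begin{proof}
Since $\d f=\d k\d=f\d$, the kernel of $f$ is a subcomplex. On it $k$
anticommutes with $\d$, so the map is well defined.

\emph{Surjectivity.} Given closed $a\in U^p$ and $b\in W^{p-1}$, solve
$fw=b-ka$ and put $u=a+\d w$. Then $\d u=0$ and $ku=b-\d kw$, so
$fu=\d ku=0$. Thus $[u]$ maps to $([a],[b])$.

\emph{Injectivity.} Suppose that $u=\d w$ and $ku=\d v$. Solve $fz=v+kw$.
Then $f\d z=\d v+\d kw=k\d w+\d kw=fw$. Thus $u=\d(w-\d z)$ with
$w-\d z\in\ker f$.
\end{proof}

\section{Computation of cohomology groups}\label{sec:comp}
The following two statements are Theorems~2 and~3 of~\cite{kh}.

\begin{thm}\label{thm:pf}
For $X=+,-,\pc,\fc$ and every $p$, we have $H^p_X(M)=0$.
\end{thm}
\begin{proof}
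Apply Lemma~\ref{lem:ker} with $U=W=V_\pm$ and $k=\delta$. Here
$f=\square$ is bijective, so $\ker f=0$ and hence $H^p(V_\pm)=0$.
\end{proof}

\begin{thm}\label{thm:main}
For every $p$,
\begin{align*}
	H^p_{\SC}(M)&\cong H^{p+1}_c(M), &
	H^p_{\square,\SC}(M)&\cong H^p_c(M)\oplus H^{p+1}_c(M),\\
	H^p_{\tc}(M)&\cong H^{p-1}(M), &
	H^p_{\square}(M)&\cong H^p(M)\oplus H^{p-1}(M).
\end{align*}
\end{thm}
\begin{proof}
By Lemma~\ref{lem:supp}, $\square V_++\square V_-=V$. This shows that both
maps $f$ below are surjective.

First apply Lemma~\ref{lem:ker} with $U=V_+\oplus V_-$, $W=V$ and
\[
	k(u_+,u_-)=\delta(u_+-u_-),\qquad\text{so that}\qquad
	f(u_+,u_-)=\square u_+-\square u_- .
\]
A pair lies in $\ker f$ when $\square u_+=\square u_-$. This common value
belongs to $V_+\cap V_-=V_0$, and by Lemma~\ref{lem:supp}(b) each element
of $V_0$ comes from exactly one pair. So $\ker f\cong V_0$ as complexes.
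Since $H^p(U)=0$ by Theorem~\ref{thm:pf}, we get
\begin{equation}\label{eq:off}
	H^p(V_0)\cong H^{p-1}(V).
\end{equation}
Next apply Lemma~\ref{lem:ker} with $U=W=V$ and $k=\delta$, so that
$f=\square$. We get
\begin{equation}\label{eq:on}
	H^p(\ker\square|_V)\cong H^p(V)\oplus H^{p-1}(V).
\end{equation}
For the second row of~\eqref{eq:table}, these are the last two
isomorphisms claimed. For the first row, \eqref{eq:off} is the first
isomorphism, and substituting it into~\eqref{eq:on} gives the second.
\end{proof}

This completes the proof of the main result. We now record its
consequences, beginning with formulas that involve only differential
operators.

\begin{cor}\label{cor:maps}
The inverse of~\eqref{eq:off} is $[u]\mapsto[\d\chi\wedge u]$. Hence the
on-shell isomorphisms of Theorem~\ref{thm:main} are
\[
	[u]\mapsto([\d\chi\wedge\delta u],[\d\chi\wedge u])
	\quad\text{on }H^p_{\square,\SC}(M),\qquad
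	[u]\mapsto([u],[\delta u])
	\quad\text{on }H^p_\square(M).
\]
\end{cor}
\begin{proof}
For $u\in V$, the form $\d\chi\wedge u=-\d(1-\chi)\wedge u$ lies in
$V_+\cap V_-=V_0$. The operation $\d\chi\wedge{}$ anticommutes with $\d$,
so it passes to cohomology. Let $a\in V_0$ be closed, and let
$u_\pm\in V_\pm$ solve $\square u_\pm=a$. By uniqueness $\d u_\pm=0$, so
the forms $b_\pm=\delta u_\pm$ satisfy $\d b_\pm=a$. The
isomorphism~\eqref{eq:off} sends $[a]$ to $[b_+-b_-]$, and
\[
	\d\chi\wedge(b_+-b_-)=a-\d\bigl((1-\chi)b_++\chi b_-\bigr).
\]
Both $(1-\chi)b_+$ and $\chi b_-$ lie in $V_+\cap V_-=V_0$, so the right
side represents $[a]$.
\end{proof}

\begin{cor}\label{cor:cauchy}
If $M\cong\R\times\Sigma$ is a smooth splitting along a Cauchy surface
$\Sigma$, then
\begin{align*}
	H^p_{\SC}(M)&\cong H^p_c(\Sigma), &
	H^p_{\square,\SC}(M)&\cong H^p_c(\Sigma)\oplus H^{p-1}_c(\Sigma),\\
	H^p_{\tc}(M)&\cong H^{p-1}(\Sigma), &
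	H^p_{\square}(M)&\cong H^p(\Sigma)\oplus H^{p-1}(\Sigma).
\end{align*}
\end{cor}
\begin{proof}
Insert the Poincar\'e lemmas $H^p(\R\times\Sigma)\cong H^p(\Sigma)$ and
$H^{p+1}_c(\R\times\Sigma)\cong H^p_c(\Sigma)$ \cite[\S4]{bott-tu} into
Theorem~\ref{thm:main}.
\end{proof}

\begin{cor}\label{cor:pairing}
The integral $\int_M u\wedge\beta$ induces a non-degenerate pairing of
$H^p_{\SC}(M)$ with $H^{n-p}_{\tc}(M)$. The integral
$\int_M u\wedge\square(\chi v)$ induces a non-degenerate pairing of
$H^p_{\square,\SC}(M)$ with $H^{n-p}_\square(M)$.
\end{cor}
\begin{proof}
By Poincar\'e duality, integration identifies $H^{n-q}(M)$ with the dual
of $H^q_c(M)$ on any oriented manifold~\cite[Rmk.5.7]{bott-tu}. So it
pairs these two spaces non-degenerately.

A spacelike compact set meets a timelike compact set in a compact set.
Hence the first pairing is defined, and it descends to cohomology by
Stokes' theorem. The isomorphisms of Corollary~\ref{cor:maps} turn it into
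a Poincar\'e pairing, because
\[
	\int_M u\wedge(\d\chi\wedge v)=(-1)^p\int_M(\d\chi\wedge u)\wedge v .
\]

For the second pairing, let $u$ and $v$ be closed solutions. Then
$\d\delta v=0$, so
\[
	\square(\chi v)=\d w+\d\chi\wedge\delta v+\delta(\d\chi\wedge v),
\]
where $w=\delta(\chi v)-\chi\delta v$ has timelike compact support. We
integrate by parts, using
$\int_M u\wedge\delta\beta=(-1)^p\int_M\delta u\wedge\beta$ for
$\beta\in\Omega^{n-p+1}_{\tc}$, and find
\[
	\int_M u\wedge\square(\chi v)
	=(-1)^p\int_M(\d\chi\wedge u)\wedge\delta v
	-\int_M(\d\chi\wedge\delta u)\wedge v .
\]
By Corollary~\ref{cor:maps}, this is a direct sum of two Poincar\'e
pairings, up to signs.
\end{proof}

\section{Calabi complex}\label{sec:calabi}
The proofs of Lemma~\ref{lem:supp} and of Theorems~\ref{thm:pf}
and~\ref{thm:main} use only two properties of $\d$ and $\delta$ besides
$\d^2=0$. These operators do not enlarge supports, and
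$\d\delta+\delta\d$ is normally hyperbolic. The same proofs therefore
establish the following.

\begin{thm}\label{thm:general}
Let $(F,\d)$ be a complex of linear differential operators between vector
bundles over $M$. Let $h$ be a differential operator of degree $-1$ such
that $P=\d h+h\d$ is normally hyperbolic in each degree. Then
Theorems~\ref{thm:pf} and~\ref{thm:main} hold with $(F,P)$ in place of
$(\Omega,\square)$. \qed
\end{thm}

Suppose now that $g$ has constant curvature. The Calabi complex consists
of tensor bundles $C_0,\dots,C_n$ and operators $B_l$ from sections of
$C_{l-1}$ to sections of $C_l$, the first being the Killing operator. It
carries differential operators $E_l$ in the opposite direction such that
$P_l=E_{l+1}B_{l+1}+B_lE_l$ equals $\nabla^a\nabla_a$ plus terms of order
zero~\cite[Sec.2.2]{kh-calabi}. So Theorem~\ref{thm:general} applies.
Writing $HC$ for the cohomology of this complex, we have $HC^l_X=0$ for
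$X=+,-,\pc,\fc$, and
\begin{align*}
	HC^l_{\SC}&\cong HC^{l+1}_c, & HC^l_{P,\SC}&\cong HC^l_c\oplus HC^{l+1}_c,\\
	HC^l_{\tc}&\cong HC^{l-1}, & HC^l_P&\cong HC^l\oplus HC^{l-1}.
\end{align*}

The formally adjoint complex, graded by $p=n-l$, satisfies the same
hypothesis with the operators $E_l^*$ and $P_l^*$. Its homology with
retarded, advanced, past compact or future compact supports therefore
vanishes. As in~\cite{kh}, denote its homology with compact,
unrestricted, spacelike compact and timelike compact supports by $HC_l$,
$HC_l^{\lf}$, $HC_l^{\tlf}$ and $HC_l^{\slf}$, respectively. Then
\begin{align*}
	HC_l^{\tlf}&\cong HC_{l-1}, & HC_l^{P,\tlf}&\cong HC_l\oplus HC_{l-1},\\
	HC_l^{\slf}&\cong HC^{\lf}_{l+1}, &
	HC_l^{P,\lf}&\cong HC_l^{\lf}\oplus HC^{\lf}_{l+1}.
\end{align*}
These are all the isomorphisms of~\cite[Sec.4.4]{kh}.

\section{Notes and generalizations}\label{sec:notes}

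\subsection{Generalized causal structures}
In~\cite[Sec.5.1]{kh}, the light cones are replaced by an open field
$C\sse TM$ of convex cones containing no lines. Such a field defines an
open, transitive chronological relation $I^\pm$. The support classes are
then defined using the closures $\Ib^\pm(K)$ of $I^\pm(K)$ in place of
$J^\pm(K)$. The wave operator is that of an auxiliary globally hyperbolic
metric $g$ whose future timelike vectors lie in $C$.

We take global hyperbolicity of $C$ to mean the two properties that we
need. The sets $\Ib^+(K)\cap\Ib^-(K')$ are compact for compact $K,K'$, and
a function $t$ as in (G) exists. We assume these properties and the
metric $g$, and do not derive them from the existence of a Cauchy surface
for $C$.

\begin{thm}
Under these assumptions, Theorems~\ref{thm:pf} and~\ref{thm:main} hold for
the support classes defined by $C$.
\end{thm}
\begin{proof}
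Only Lemma~\ref{lem:supp} has to be checked. The proof of (a) is
unchanged, since $K\sse\Ib^\pm(K)$. For (b), let $J^\pm_g$ refer to the
metric. We claim that
\begin{equation}\label{eq:stable}
	J_g^\pm(\Ib^\pm(K))\sse\Ib^\pm(K).
\end{equation}
If $x\in\Ib^+(K)$ and $y\in I^+(x)$, then the neighborhood $I^-(y)$ of $x$
meets $I^+(K)$, so $y\in I^+(K)$. As $J_g^+(x)$ lies in the closure of
$I^+(x)$, the claim follows for the upper sign, and by time reversal for
the lower one.

Retarded sets are past compact by assumption, and past compact sets are
past compact for $g$ by~\eqref{eq:stable}. So for $a\in V_+$, fact (A)
gives a unique solution of $\square u=a$ with $g$-past compact support,
and $\supp u\sse J_g^+(\supp a)$. It remains to see that $u\in V_+$. If
$\supp a$ is retarded, then so is $\supp u$, by~\eqref{eq:stable}. If
$\supp a$ is past compact and $K$ is compact, then
$K'=\supp a\cap\Ib^-(K)$ is compact. By~\eqref{eq:stable}, the closed set
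$\supp u\cap\Ib^-(K)$ lies in the compact set $\Ib^+(K')\cap\Ib^-(K)$, so
$\supp u$ is past compact. Reversing time gives the statement for $V_-$.
\end{proof}

\subsection{Infinite dimensional cohomology}
The proof in~\cite{kh} first arrives at an isomorphism
\[
	H^p_c(M)\oplus H^{p+1}_c(M)\cong H^{p-1}_{\SC}(M)\oplus H^p_{\SC}(M)
\]
and then cancels isomorphic summands by induction. Cancellation is
automatic for a finite dimensional summand, but otherwise it requires
further information about the maps. Infinite dimensional summands do
occur, for instance when $\Sigma=\R^2\setminus\mathbb{Z}^2$. The proof in
Section~\ref{sec:comp} cancels nothing, so it covers such spacetimes with
no extra work.

\section{Discussion}\label{sec:discuss}
The causally restricted cohomologies are determined by two facts about
the wave operator. It is null-homotopic, and it is invertible on two
subcomplexes $V_\pm$ whose sum is $V$. The first fact makes
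Lemma~\ref{lem:ker} applicable, and the second supplies the surjectivity
that the lemma asks for.

The original proof rests on the same analytic fact (A), but uses it
through the exact sequence
\[
	0\to V_0\xrightarrow{\ \square\ }V_0\xrightarrow{\ \mathrm{G}\ }V
	\xrightarrow{\ \square\ }V\to0
\]
of the causal Green function $\mathrm{G}$. Of this sequence we need only
the surjectivity of the last map, which is the first line of the proof of
Theorem~\ref{thm:main}. The kernel and the image of $\mathrm{G}$ never
have to be determined. The order of the argument is also reversed.
In~\cite{kh} the off-shell groups are recovered by comparing two
computations of the on-shell groups, whereas here they are computed
directly. This is what removes the long exact sequences, the choice of
splittings and the induction, and it leaves isomorphisms explicit enough
to reduce both duality statements to integration by parts.

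\end{document}
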